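\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\eps{\epsilon}
\def\mc{m_{crit}}

\begin{document}

\begin{center}
{\Large\bf Late-Time Decay of Extra-Dimensional Lovelock Black Holes with Grey-Body Factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the late-time mass loss rates of Lovelock black holes (BH) into massless brane fields, for any number $n$ of extra dimensions, with exact grey-body factors and all partial waves included. For odd $n$ the geometry develops a long throat as the mass approaches the remnant value $\mc$. The emission of fermions and gauge bosons is then exponentially smaller than the black-body estimate. Without massless scalars, decay on the brane follows $m/\mc-1\sim(n+3)\pi^2/(2\ln^2t)$, independently of the couplings and in both the canonical and microcanonical ensembles. On generic ghost-free backgrounds the flux of vector gravitons falls at most as a power, so in that case the bulk eventually dominates the brane. We also obtain the exact leading rates when scalars are present, and the microcanonical rates for even $n$. These results refer to a prescribed static background. For the earlier stage, in which gravitational perturbations are still hyperbolic, we bound the decay time independently of the Lovelock couplings.
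\end{abstract}

\section{Introduction and Background}

In models with $n$ large extra dimensions \cite{ADD} the fundamental scale of gravity, $M_*$, can be low, and light black holes (BH) are sensitive to higher-curvature terms in the action. The Lovelock invariants \cite{Lovelock} are a natural choice for such terms, since they keep the field equations of second order and their static BH are known exactly \cite{BD}. If $n$ is odd and the highest allowed invariant is present, the horizon radius and the temperature both vanish at a non-zero mass $\mc$, which takes an infinite time to reach \cite{MS}.

Rizzo \cite{Rizzo} compared the decay of these BH in the canonical ensemble (CE) with that in the microcanonical ensemble (MCE), which was known to slow the last stage of evaporation for the Einstein-Hilbert (EH) action \cite{CH}. His numerical study found longer MCE lifetimes for even $n$. For odd $n$ it found a remnant in both ensembles, approached with different time dependence. It also found that the ratio of bulk to brane emission tends to zero as the BH shrinks. Grey-body factors were neglected, and their inclusion was left as an open problem.

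Grey-body factors have been computed numerically for the Gauss-Bonnet term by Grain, Barrau and Kanti \cite{GBK}, who saw the low-energy fermion cross section decrease with the coupling. Konoplya and Zhidenko \cite{KZ} added gravitons and computed CE emission rates at moderate coupling. They found a strong suppression, due mainly to the lower temperature. Numerical results also exist for pure Lovelock BH in even dimensions \cite{Tan}. To our knowledge the limit $m\to\mc$, which determines the late-time decay, has not been treated with grey-body factors.

Here we solve that limit analytically. For decay on the brane we find that $m-\mc$ behaves as follows:
\begin{center}
\begin{tabular}{l|cc}
 & CE & MCE\\ \hline
$n$ even, with massless scalars & finite lifetime & $t^{-1/3}$\\
$n$ even, without & finite lifetime & $t^{-1/5}$\\
$n$ odd, with massless scalars & $t^{-1/2}$ & $t^{-2/7}$\\
$n$ odd, without & $(\ln t)^{-2}$ & $(\ln t)^{-2}$
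\end{tabular}
\end{center}
The coefficients of the six asymptotic laws are fixed by Eqs.(\ref{even}), (\ref{oddCE}) and (\ref{oddMCE}). In the first three rows the grey-body factors affect only the coefficients. In the last row they change the law itself, and they can also reverse the dominance of the brane over the bulk.

As in \cite{Rizzo}, we treat the metric as a prescribed background. This is a real restriction. Small Lovelock BH are gravitationally unstable \cite{TS}, and evaporation reaches the instability in a finite time \cite{CE}. Gannouji {\it et al.} \cite{GRRT} have recently shown that hyperbolicity is lost whenever the heat capacity is positive. We use their theorem to give a separate bound on the duration of the hyperbolic stage.

Section 2 describes the geometry and derives the grey-body factors. Section 3 gives the decay laws for even and odd $n$, the bulk to brane ratio, and the bound on the hyperbolic stage. We conclude in Section 4.

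\section{Formalism}

We set $M_*=1$. The metric is $-f\,dt^2+dr^2/f+r^2d\Omega_{n+2}^2$, with \cite{BD}
\begin{equation}
f=1-r^2\psi\,,\qquad W(\psi)\equiv\sum_{j=1}^k a_j\psi^j=\frac{m}{c\,r^{n+3}}\,,\qquad k=\Big\lfloor\frac{n+3}{2}\Big\rfloor .\label{metric}
\end{equation}
Here $c$ is $(n+2)/2$ times the area of the unit $(n+2)$-sphere. In the notation of \cite{Rizzo}, $a_1=1$, $a_2=\alpha n(n+1)$, and so on. We assume $n\ge1$, $a_j\geq0$ and $a_k>0$. For odd $n$ we also assume $a_{k-1}>0$.

The horizon radius $x$ obeys $m=c\sum_ja_jx^{n+3-2j}$. Thus $\mc=ca_k$ for odd $n$ and $\mc=0$ for even $n$. We write $\eps=m-\mc$, $\kappa=2\pi T=f'(x)/2$ and $dS=dm/T$. Differentiating Eq.(\ref{metric}) gives
\begin{equation}
\frac{rf'}{1-f}=\frac{n+3}{\bar\jmath}-2>0\,,\qquad \bar\jmath=\frac{\psi W'(\psi)}{W(\psi)}\in[1,k]\,.\label{slope}
\end{equation}
We will also need the radius $\rho$ of the horizon in isotropic coordinates:
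\begin{equation}
y(r)=\int_x^r\frac{dr}{r\sqrt f}\,,\qquad \rho=\lim_{r\to\infty}re^{-y(r)}\,.
\end{equation}
Unless stated otherwise $x$ is small. The letter $C$ denotes positive constants which may depend on $n$ and the couplings, but not on $x$, the frequency or the partial wave. The symbol $\sim$ means that a ratio tends to one, and $\asymp$ that it lies between $1/C$ and $C$.

For even $n$ we have $m\sim ca_kx$ and $T\sim1/(4\pi kx)$. The right side of Eq.(\ref{slope}) lies in $[1/k,n+1]$, and $r\,d\bar\jmath/dr$ is bounded. Hence
\begin{equation}
1-f\le(x/r)^{1/k}\,,\qquad rf'\asymp1-f\,,\qquad r^2|f''|\le C(1-f)\,.\label{evengeo}
\end{equation}
At fixed $r/x$ the first bound is saturated as $x\to0$. Since $\int_0^1[(1-u)^{-1/2}-1]du/u=\ln4$, dominated convergence gives $\rho\sim4^{-k}x$.

For odd $n$, Eq.(\ref{metric}) reads $\sum_ja_j(1-f)^jr^{2(k-j)}=\sum_ja_jx^{2(k-j)}$. By the implicit function theorem
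\begin{equation}
f=(r^2-x^2)\,g(r^2,x^2)\,,\qquad g(0,0)=\frac1{L^2}\,,\qquad L^2=\frac{ka_k}{a_{k-1}}\,,
\end{equation}
with $g$ analytic and positive. At large $r$, $f=1+O(r^{-n-1})$ uniformly in $x$. We have
\begin{equation}
\kappa=x\,g(x^2,x^2)\sim x/L^2\,,\qquad \eps\sim k\,\mc\,x^2/L^2\,.\label{oddthermo}
\end{equation}
Fix $r_1$, independent of $x$, so small that $|L\sqrt g-1|\le0.01$ for $x\le r\le r_1$. We call this region the throat. Now
\begin{equation}
y(r)=\frac Lx\arccos\frac xr+\int_x^r\frac{g^{-1/2}-L}{r^2}\;d\sqrt{r^2-x^2}\,,
\end{equation}
and the last integrand is bounded. Therefore $y(r_1)=\pi L/2x+O(1)$, and by dominated convergence
\begin{equation}
\rho\sim\rho_0\,e^{-\pi L/2x}\,,\qquad
\ln\rho_0=\lim_{R\to\infty}\Big[\ln R-\int_0^R\Big(\frac1{\sqrt{f_0}}-\frac Lr\Big)\frac{dr}r\Big]\,,\label{rho}
\end{equation}
where $f_0$ is $f$ at $x=0$. For $n=1$, where $r^2=a_2f_0(2-f_0)/(1-f_0)$, integration over $\sqrt{f_0}$ gives $\rho_0=\frac e2(1+\sqrt2)^{1/\sqrt2}\sqrt{a_2}$.

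The brane carries $N_0\geq0$ minimally coupled real scalars, $N_{1/2}>0$ fermion helicity states and at least one gauge boson, all massless. The mass loss rate is
\begin{equation}
-\frac{dm}{dt}=P=\sum_{\rm modes}\int\frac{d\omega}{2\pi}\,\frac{\omega\,\Gamma(\omega)}{e^{\Delta}\mp1}\,,\label{rate}
\end{equation}
with the upper sign for bosons. In the CE, $\Delta=\omega/T$ and $0<\omega<\infty$. In the MCE, $\Delta=S(m)-S(m-\omega)$ and $0<\omega<\eps$ \cite{Rizzo,CH}. The grey-body factor $\Gamma$ is evaluated at mass $m$, as is the emitting area in \cite{Rizzo}.

Let $s$ be the tortoise coordinate, $ds=dr/f$, with $s=0$ at $r_1$ for odd $n$ and at $2x$ for even $n$. A dot denotes $d/ds$. Put $\nu=\omega/\kappa$ and $U=\lambda\sqrt f/r$. The radial equations are standard \cite{GBK,KZ}. Bosons have $\lambda^2=l(l+1)$, multiplicity $2l+1$, and
\begin{equation}
\ddot\Psi=(V-\omega^2)\Psi\,,\qquad V=U^2+ff'/r\ \ (\mbox{scalar})\,,\qquad V=U^2\ \ (\mbox{gauge},\ l\ge1)\,.
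\end{equation}
Fermions have $\lambda=1,2,\dots$, multiplicity $2\lambda$, and
\begin{equation}
\dot F=UF-\omega G\,,\qquad \dot G=\omega F-UG\,.\label{dirac}
\end{equation}
Let the solution labelled $H$ be purely ingoing at the horizon, and that labelled $\infty$ purely outgoing at infinity. In terms of the conserved flux $J=|{\rm Im}\,\bar FG|$,
\begin{equation}
\Gamma=\frac{4J_HJ_\infty}{|F_HG_\infty-F_\infty G_H|^2}\,.\label{wr}
\end{equation}
For bosons the same formula holds with $(F,G)$ replaced by $(\Psi,\dot\Psi)$.

We next determine $\Gamma$ for the two lowest modes and bound it for the rest. For a fixed BH, the $\omega\to0$ limits of Eqs.(\ref{G0}) and (\ref{G12}) below are known \cite{Unruh,DGM}. The matching method and thermal factors such as $\cosh\pi\nu$ are also familiar from other BH \cite{Unruh,Gubser}. What we need here is control of the joint limit in which the geometry degenerates and $\omega$ is of order $T$.

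\paragraph{The scalar $s$-wave.} We claim that
\begin{equation}
\Gamma\sim4\omega^2x^2(1+\nu^2)\,,\label{G0}
\end{equation}
uniformly as $x,\omega\to0$ for odd $n$, and as $\omega x\to0$ for even $n$.

For odd $n$ consider $\Psi_0=(r-i\nu x)e^{-i\omega s}$. It is ingoing at the horizon, where its flux is $\omega x^2(1+\nu^2)$. Direct substitution gives
\[
E\equiv\ddot\Psi_0+(\omega^2-V)\Psi_0=-i\omega f\Big(2-\frac{xf'}{\kappa r}\Big)e^{-i\omega s}\,.
\]
The bracket is $O(r^2)$ in the throat, so $|E/\Psi_0|\le C\omega fr$. Writing $\Psi_H=\Psi_0\chi$, we have
\[
\chi(s)=1-\int_{-\infty}^sds'\,(\Psi_0E\chi)(s')\int_{s'}^s\frac{ds''}{\Psi_0^2(s'')}\,.
\]
Since $|\Psi_0|$ increases, the norm of this integral operator on $s\le0$ is at most
\[
C\omega\int_x^{r_1}r|s|\,dr=C\omega\int_x^{r_1}\frac{r^2-x^2}{2f}\,dr=O(\omega)\,.
\]
Thus $\chi-1$ and $\dot\chi$ are $O(\omega)$, and $(\Psi_H,\dot\Psi_H)=(r,f)+O(\omega)$ at $r_1$. Outside the throat $V=O(r^{-n-3})$. The solution of unit amplitude at infinity, which has $J_\infty=\omega$, therefore tends to the static solution $r\int_r^\infty dr/(r^2f)$. The Wronskian of the latter with $r$ has modulus one, so Eq.(\ref{wr}) gives Eq.(\ref{G0}).

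For even $n$, measure lengths in units of $x$. By Eq.(\ref{evengeo}), $\int(1+|s|)V\,ds$ converges uniformly in $x$. As $\omega\to0$ the two solutions then tend to $r$ and to $r\int_r^\infty dr/(r^2f)$. Since $\nu\to0$, Eq.(\ref{G0}) follows again.

\paragraph{The lowest fermion mode.} For $\lambda=1$ we claim that
\begin{equation}
\Gamma\sim4\omega^2\rho^2\cosh\pi\nu\,.\label{G12}
\end{equation}
For odd $n$ the limit is $x\to0$, uniformly for bounded $\nu$. For even $n$ it is $\omega x\to0$.

With $h=\omega r/\sqrt f$, Eq.(\ref{dirac}) becomes $F_y=F-hG$, $G_y=hF-G$. Fix a large $y_0$ and a small $\delta$, and divide the exterior into three zones.

In the zone $y\le y_0$, expansion about the horizon gives $h=(\nu/y)[1+O(\kappa xy^2)]$. In both limits $h-\nu/y$ tends to zero uniformly. The equation with $h=\nu/y$ has a bounded fundamental matrix on $(0,y_0]$, so its solutions give the limit. Up to complex conjugation, the ingoing one is $F=u_-+u_+$, $G=-i(u_--u_+)$, where $u_\pm=\sqrt y\,I_{i\nu\pm1/2}(y)$. Its flux, evaluated at $y\to0$, is $|u_-|^2-|u_+|^2=(2/\pi)\cosh\pi\nu$. The large-argument form of the Bessel functions then gives, at $y=y_0$,
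\begin{equation}
\frac{|F_H|^2}{J_H}=\frac{e^{2y}}{\cosh\pi\nu}\,[1+O(1/y_0)]\,,\qquad z\equiv\frac{G_H}{F_H}=O(1/y_0)\,.\label{near}
\end{equation}

The middle zone runs from $y_0$ to $r=\delta/\omega$. In it both $\sup h$ and $\int h^2dy=\omega^2\int rf^{-3/2}dr$ are at most $C\eta$, where $\eta=1/y_0+\delta$. For odd $n$ this uses $\sqrt{r^2-x^2}\asymp x^2y_0$ at the inner end. We have
\[
z_y=h(1+z^2)-2z\,,\qquad (\ln|F_H|)_y=1-h\,{\rm Re}\,z\,.
\]
While $|z|\le1$, it obeys $|z|_y\le2h-2|z|$, so $|z|$ remains $O(\eta)$. Also $(|z|^2)_y\le2h^2-2|z|^2$, so $\int|z|^2dy$ and hence $\int h|z|dy$ are $O(\eta)$. Eq.(\ref{near}) therefore holds throughout this zone, with errors $O(\eta)$.

In the zone $r\ge\delta/\omega$ we have $s/r\to1$, $re^{-y}/\rho\to1$ and $\int|U-1/s|\,ds\to0$. The outgoing solution thus tends to the flat one, $(F,G)=e^{i\omega s}(1,\,1/\omega s-i)$, which has $J_\infty=1$.

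Evaluating Eq.(\ref{wr}) at $r=\delta/\omega$ gives $\Gamma=4\delta^2e^{-2y}\cosh\pi\nu\,[1+O(\eta)+o(1)]$, where $\delta e^{-y}\sim\omega\rho$. Since $\eta$ is arbitrary, this proves Eq.(\ref{G12}).

\paragraph{A bound for all $\lambda\ge1$.} Write both wave equations as $\dot B=pA$, $\dot A=qB$. For bosons take $B=\Psi$, $p=\omega$ and $q=(V-\omega^2)/\omega$. For fermions take $B=F+G$, $A=F-G$, $p=U+\omega$ and $q=U-\omega$.

Consider a wave of unit amplitude incident from the horizon, so that ${\rm Im}\,\bar BA=\Gamma$. The function ${\cal H}=|A|^2-(q/p)|B|^2$ obeys
\[
\dot{\cal H}=-|B|^2\frac{d}{ds}\Big(\frac qp\Big)\,,\qquad {\cal H}(-\infty)\le4\,,\qquad {\cal H}(+\infty)=2\Gamma\,.
\]
Suppose that $q/p$ increases up to its first zero $s_a$. Then $|A(s_a)|\le2$. Suppose also that $q\ge0$ on $[s_a,s_b]$ and that $|A(s_b)|^2\le K\Gamma$. If $s_b$ is a zero of $q$ beyond which $q/p$ decreases, we may take $K=2$.

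Let $(A_1,B_1)$ be the real solution equal to $(0,1)$ at $s_a$. Constancy of the Wronskian gives $AB_1-BA_1=A(s_a)$. Multiply by $\bar A$ and take the imaginary part at $s_b$. This gives $\Gamma A_1(s_b)\le2\sqrt{K\Gamma}$, that is, $\Gamma\le4K/A_1(s_b)^2$.

Both $A_1$ and $B_1$ are non-decreasing on $[s_a,s_b]$. Let $I=[s_-,s_+]$ be a subinterval on which $U\ge3\omega/2$. There $\sqrt{q/p}\ge\zeta\equiv1/\sqrt5$ and $\sqrt{pq}\ge U-\omega^2/U$. In the variable $\tau=\int_{s_-}^s\sqrt{pq}\,ds$,
\[
(A_1B_1)_\tau\ge2A_1B_1\,,\qquad (A_1/B_1)_\tau\ge\zeta-(A_1/B_1)^2/\zeta\,.
\]
The second inequality gives $A_1/B_1\ge\zeta\tanh\tau$. For the first, note that $A_1B_1$ is at least $Q\equiv\int_{s_a}^{s_-}q\,ds$ at $\tau=0$, and at least $\zeta$ at $\tau=1$. Multiplying the two bounds, we obtain
\begin{equation}
\Gamma\le\frac{CK}{\max(1,Q)}\,\exp\Big[-2\int_I\Big(U-\frac{\omega^2}U\Big)ds\Big]\,,\label{barrier}
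\end{equation}
provided the integral is at least one, as it will be below. Note that $U\,ds=\lambda\,dy$.

For even $n$, Eq.(\ref{evengeo}) shows that $q/p$ increases for $r/x$ near one and decreases for large $r/x$, in ranges independent of $x$ and $\lambda$. If $\omega x$ is small, $q$ is positive in between, so $K=2$. Take $I$ to be $3x\le r\le1/(C\omega)$, on which $\int\omega^2ds/U\le C$. For bosons the range $2x\le r\le3x$ gives $Q\ge1/(C\omega x)$. Hence
\begin{equation}
\Gamma\le(C\omega x)^{2\lambda}\ \ (\mbox{fermions})\,,\qquad \Gamma\le(C\omega x)^{2\lambda+1}\ \ (\mbox{bosons})\,.\label{evenbound}
\end{equation}

For odd $n$, let $\omega\le0.6\lambda/L$. In the throat $U=\lambda v\sqrt g$ with $v=\sqrt{1-x^2/r^2}$. Let $I$ end at $r_1$ and begin at the radius $r_-$ where $v=v_-\equiv1.5\,\omega L/(0.99\lambda)$. Then $v_-\le0.91$, so $r_-<3x$, and both $f/r^2$ and $ff'/r$ increase on $[x,3x]$. Using $\arcsin v_-\le1.26v_-$ and $\omega L^2/x\le1.03\nu$, we find
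\[
\lambda y(r_-)\le\frac{\lambda L\arcsin v_-}{0.99\,x}\le2\nu\,,\qquad
\int_I\frac{\omega^2}U\,ds\le\frac{\omega^2L^3}{0.99^3\lambda xv_-}\le\nu\,.
\]
It remains to bound $K$. Fix $r_2$ beyond which $f/r^2$ and $ff'/r$ decrease, and $\omega_0>0$ such that $\sqrt f/r\ge3\omega_0/2$ on $[r_1,r_2]$. If $\omega\le\lambda\omega_0$, take $s_b$ to be the outer zero of $q$, so that $K=2$. If $\omega>\lambda\omega_0$, take $s_b$ at $r_1$. There is then a fixed $r_3\geq r_2$ at which $q/p\le-1/2$, so that $|A|^2+|B|^2\le2{\cal H}\le4\Gamma$ there. On $[r_1,r_3]$ both $p$ and $q$ are $O(\lambda)$, and Gronwall's inequality gives $K\le e^{C\lambda}$. In either case Eq.(\ref{barrier}) yields
\begin{equation}
\Gamma\le\exp\big(C\lambda-\pi\lambda L/x+6\nu\big)\,,\qquad \omega\le0.6\lambda/L\,.\label{oddbound}
\end{equation}
For $\lambda=1$ and $\omega\le\omega_0$ we can extend $I$ out to $r\asymp1/\omega$, which adds at least $\ln(1/\omega)-C$ to the integral. Together with Eqs.(\ref{rho}) and (\ref{oddbound}) this gives
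\begin{equation}
\Gamma\le C\omega^2\rho^2e^{6\nu}\,,\qquad \lambda=1\,,\quad\omega\le0.6/L\,.\label{dom}
\end{equation}

\section{Analysis}

Write $P=N_0P_0+N_{1/2}P_{1/2}+P_{rest}$. Here $P_0$ is the scalar $s$-wave, $P_{1/2}$ is the $\lambda=1$ fermion doublet, and $P_{rest}$ contains all modes with $\lambda\ge\sqrt2$, including every gauge boson mode. For each of the asymptotic laws below we show that $P_{rest}=o(P_{1/2})$.

\paragraph{Even $n$.} In the MCE put $u=\omega/\eps$. Since $T\propto1/m$ asymptotically, $\Delta\sim(\eps/2T)\,u(2-u)$ uniformly in $u$. This is $O(x^2)$, so the Fermi factor tends to $1/2$ and the Bose factor is asymptotic to $1/\Delta$. Also $\omega x=O(x^2)$, so Eqs.(\ref{G0}) and (\ref{G12}) apply with $\nu\to0$. Using $\int_0^1u^2du/(2-u)=4\ln2-5/2$, we obtain
\begin{equation}
\mbox{MCE:}\qquad P_0\sim\frac{16\ln2-10}\pi\,x^2Tm^3\,,\qquad P_{1/2}\sim\frac{x^2m^4}{2\pi\,16^k}\,.\label{even}
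\end{equation}
Eq.(\ref{evenbound}) and $\omega/\Delta\le CT$ give $P_{rest}=O(x^{2+4\sqrt2})$, whereas $P_{1/2}\asymp x^6$.

Hence $P\propto m^4$ and $m\propto t^{-1/3}$ if $N_0>0$, while $P\propto m^6$ and $m\propto t^{-1/5}$ if $N_0=0$. The mass never reaches zero. The CE lifetime is finite, by Eq.(\ref{life}) below. Any finite ratio of MCE to CE lifetimes therefore depends on the mass at which the integration is stopped.

\paragraph{Odd $n$.} Consider first the CE. For the scalar $s$-wave, frequencies above $\sqrt x$ contribute less than any power of $x$, since $\Gamma\le1$. Below that frequency Eq.(\ref{G0}) applies, and gives $P_0\sim2\pi^3(\frac1{15}+\frac2{63})x^2T^4$.

For the modes with $\lambda\ge1$, use $\Gamma\le1$ when $\omega>0.6\lambda/L$. These frequencies contribute at most $Ce^{-1.1\pi\lambda L/x}$ per mode. At lower frequencies use Eq.(\ref{oddbound}). Because $6<2\pi$, the factor $e^{6\nu}$ is controlled by the thermal factor $1/(e^{2\pi\nu}\mp1)$. Summing over $\lambda\geq\sqrt2$ gives $P_{rest}=O(e^{-\sqrt2\pi L/x})$.

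For $\lambda=1$, Eq.(\ref{dom}) allows us to take the limit (\ref{G12}) under the integral over $\nu$. The identity
\[
\frac{\cosh\pi\nu}{e^{2\pi\nu}+1}=\frac12\,e^{-\omega/2T}
\]
shows that the fermions emerge with a Boltzmann spectrum at {\it twice} the Hawking temperature. Integrating, we obtain
\begin{equation}
\mbox{CE:}\qquad P_0\sim\frac{62\pi^3}{315}\,x^2T^4\,,\qquad P_{1/2}\sim\frac{192}\pi\,\rho_0^2\,T^4e^{-\pi L/x}\,.\label{oddCE}
\end{equation}

In the MCE, $\omega\le\eps=O(x^2)$, so $\nu\to0$. Eq.(\ref{oddthermo}) gives $\Delta\sim(2\eps/T)(1-\sqrt{1-u})$, which is $O(x)$. Again $\omega/\Delta\le CT$, so Eq.(\ref{oddbound}) gives the same bound on $P_{rest}$. Using $\int_0^1u^3du/(1-\sqrt{1-u})=17/35$, we obtain
\begin{equation}
\mbox{MCE:}\qquad P_0\sim\frac{17}{35\pi}\,x^2T\eps^3\,,\qquad P_{1/2}\sim\frac1{2\pi}\,\rho_0^2\,\eps^4e^{-\pi L/x}\,.\label{oddMCE}
\end{equation}

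If $N_0>0$, the scalar $s$-wave carries asymptotically all of the brane flux. Then $P\propto\eps^3$ in the CE and $P\propto\eps^{9/2}$ in the MCE, so that $\eps\propto t^{-1/2}$ and $\eps\propto t^{-2/7}$ respectively.

If $N_0=0$, the integral $t=\int d\eps/P$ is dominated by its lower end:
\[
t\sim\frac{x^2}{\pi LP}\frac{d\eps}{dx}\,,\qquad \ln t=\frac{\pi L}x+O(|\ln x|)\,.
\]
Inserting this in Eq.(\ref{oddthermo}), we see that $L$ cancels. In {\it both} ensembles,
\begin{equation}
\frac{m(t)-\mc}{\mc}\sim\frac{(n+3)\,\pi^2}{2\ln^2t}\,.\label{log}
\end{equation}
The times needed to reach a given mass differ by the factor $t_{MCE}/t_{CE}\sim384\,(T/\eps)^4$. This is only a power of $x$, so it does not affect the leading term.

\paragraph{The bulk to brane ratio.} The exponential suppression on the brane reopens the question of graviton emission. Let $n$ be odd and put $\Theta(r)=r^{n+1}W'(\psi)$. Takahashi and Soda \cite{TS} showed that when $\Theta'>0$ (absence of ghosts) the vector gravitons are stable. Their $l=2$ mode obeys $\ddot\Psi=(V-\omega^2)\Psi$ with
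\begin{equation}
V=\frac{\ddot w}w+\Lambda\,,\qquad w=\frac1{r\sqrt{\Theta'}}\,,\qquad \Lambda=\frac{n+4}{n+1}\,\frac{f\Theta'}{r\Theta}\,.
\end{equation}
We assume that $\Theta'>0$ for $r>0$, and that $\Theta'/r^3$ has a positive limit at $r=0$, which is the generic ghost-free case. A change of mass only rescales $r$ and $\Theta$, so this is a condition on the couplings. It always holds for $n=1$, where $\Theta=(r^4+4a_2m/c)^{1/2}$. For $n=3$ we have $\Theta'=4r^3[1+a_2\psi+(a_2^2-3a_3)\psi^2]/W'$, so it holds when $a_2^2>3a_3$.

Let $x^2/C\le\omega\le Cx$. Write $\Psi_H=w\phi$ with $|\phi|=1$ at the horizon, and put $\Pi=w^2\dot\phi$, so that $\dot\Pi=(\Lambda-\omega^2)w^2\phi$. In the throat $w^2\asymp r^{-5}$, so $J_H\asymp\omega x^{-5}$.

The logarithmic derivative of $|\phi|^2+|\dot\phi|^2/\omega^2$ is at most $\Lambda/\omega+4|\dot w/w|$, whose integral over $r\le2x$ is bounded. Hence $|\phi|\le C$ and $|\Pi|\le C\omega x^{-5}$ at $r=2x$. On $[2x,r_1]$, where $f\asymp r^2$,
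\[
|\phi'|\le Cr^3|\Pi|\,,\qquad |\Pi'|\le C(r^{-3}+\omega^2r^{-7})|\phi|\,.
\]
Let $M(r)$ be the maximum of $|\Pi|$ on $[2x,r]$. Then $|\phi|\le C(1+r^4M)$ and
\[
M(r)\le C\omega x^{-5}+C\int_{2x}^r(r+\omega^2r^{-3})M\,dr\,.
\]
Gronwall's inequality shows that $\Psi_H$ and $\dot\Psi_H$ are $O(\omega x^{-5})$ at $r_1$.

At large $s$, $V=\ell(\ell+1)/s^2+O(s^{-3})$ with $\ell=(n+4)/2$. By the standard estimate on Jost solutions \cite{Newton}, the outgoing solution of unit amplitude and its derivative are $O(\omega^{-\ell})$ at $r_1$. Eq.(\ref{wr}) now gives $\Gamma\ge x^5\omega^{n+4}/C$. Keeping only $T\le\omega\le2T$ in the CE and $\eps/2\le\omega\le\eps$ in the MCE, we find for the vector graviton power
\begin{equation}
P_V\ge x^{n+11}/C\ \ (\mbox{CE})\,,\qquad P_V\ge x^{2n+16}/C\ \ (\mbox{MCE})\,.\label{bulk}
\end{equation}

For $N_0=0$ the bulk to brane ratio therefore diverges, at least as fast as $e^{\pi L/x}$ times a power of $x$. The black-body estimate has it tending to zero \cite{Rizzo}. If this channel is added to Eq.(\ref{rate}), the brane law (\ref{log}) eventually gives way to $\eps=O(t^{-2/(n+9)})$ in the CE and $\eps=O(t^{-1/(n+7)})$ in the MCE.

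\paragraph{The hyperbolic stage.} We now drop the assumption that $x$ is small. The theorem of \cite{GRRT} states that a regular asymptotically flat Lovelock BH cannot have a hyperbolic exterior if its heat capacity is positive or its temperature is at a turning point. So if all BH with $m_1\le m\le m_0$ have hyperbolic exteriors, then $dT/dm<0$ in that range.

One consequence is that $S(m)-S(m-\omega)<\omega/T(m)$ whenever $m-\omega\ge m_1$. For every emission that stays in this range, the MCE rate {\it exceeds} the CE rate. Any lengthening of the lifetime in the MCE must come from its treatment of emissions that leave the range.

A second consequence is the bound
\begin{equation}
4\pi xT\ge1/k\,.\label{Tbound}
\end{equation}
For even $n$ this holds at all masses, by Eq.(\ref{slope}). For odd $n$, regard $a_j\psi^j/W$ at the horizon as a probability distribution for $j$, with mean $\bar\jmath=k-b$ and variance $\sigma^2$. Then $4\pi xT=2b/(k-b)$ and $x\,db/dx=2\sigma^2$. The condition $dT/dx<0$ becomes $2k\sigma^2<b(k-b)$. Since $k-j$ is an integer, $\sigma^2\ge b(1-b)$. Hence $b>k/(2k-1)$, which gives $4\pi xT>1/(k-1)$.

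For a potential vanishing at both ends, Visser \cite{Visser} proved that $\Gamma\ge{\rm sech}^2(\int|V|ds/2\omega)$. The $l=1$ gauge mode has $\int V\,ds=2/x$ for any $f$. With Eq.(\ref{Tbound}), this mode alone gives in the CE
\[
P\ge\frac{\gamma_n}{x^2}\,,\qquad \gamma_n=\frac3{2\pi}\int_0^1\frac{u\,{\rm sech}^2(1/u)}{e^{4\pi ku}-1}\,du\,.
\]
Since $x^{n+1}\le m/c$, the time taken to decay from $m_0$ to $m_1$ satisfies
\begin{equation}
t\le\frac{n+1}{(n+3)\,\gamma_n}\;m_0\Big(\frac{m_0}c\Big)^{2/(n+1)}\,.\label{life}
\end{equation}
By the comparison of rates above, the same bound holds in the MCE as long as $m-m_1\ge1/x$. For even $n$ it holds in the CE down to $m_1=0$, with no assumption of hyperbolicity. The constant is crude, but the mass dependence is that of the EH lifetime, and no Lovelock coupling appears.

\section{Discussion and Conclusions}

We have included grey-body factors in the late-time decay of Lovelock BH, with the following results. ($i$) For even $n$ the CE lifetime is finite, while the MCE mass falls as $t^{-1/3}$ or $t^{-1/5}$, with the rates (\ref{even}). ($ii$) For odd $n$ every brane mode except the scalar $s$-wave is exponentially suppressed. Without that mode, decay on the brane obeys Eq.(\ref{log}), whose leading term depends on neither the couplings nor the ensemble. ($iii$) In the same situation, on generic ghost-free backgrounds, vector gravitons eventually carry more power than all brane fields together. ($iv$) While the BH remains hyperbolic, no choice of non-negative couplings can lengthen its CE decay time beyond an $n$-dependent multiple of the EH lifetime.

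The first three results are exact statements about the decay model of Eq.(\ref{rate}), and they share its limitations. That model follows the mean mass on a static classical background. It ignores the gravitational instability, quantum corrections to the geometry and the discreteness of the last emissions. We have also neglected particle masses and the finite size of the extra dimensions, both of which matter at sufficiently low frequency. For gravitons we have proved only the lower bound (\ref{bulk}), since the unstable sectors have no stationary flux to compute. Whether a remnant actually forms therefore depends on physics beyond the Lovelock action. If that physics preserves the throat, black-body estimates will overstate the remnant's fermion and gauge boson emission by an exponentially large factor.

\end{document}
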